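\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\gm}{{\mathbb G}_m}
\newcommand{\HH}{{\rm H}}
\newcommand{\bun}{{\rm Bun}}
\newcommand{\pic}{{\rm Pic}}
\newcommand{\Div}{{\rm Div}}
\newcommand{\mo}{{\mathfrak M}^s}
\newcommand{\sX}{{\mathfrak X}}
\newcommand{\sY}{{\mathfrak Y}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title[Moduli of Bundles by Induction on the Rank]
{The Cohomology of Moduli of Bundles by Induction on the Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
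\subjclass[2020]{14H60, 14D20, 14D23}

\begin{abstract}
We give a short proof of Dhillon's theorem on the Betti numbers, Hodge
numbers and purity of the moduli space of stable bundles of rank $r$ and
arbitrary degree on a curve of genus $g$, in cohomological degrees less
than $2(r-1)(g-1)$. Along the way we obtain the cohomology ring of the
moduli stack over any field. The method is to equip a bundle with one
section, stratify by the number of its zeros, and use induction on the
rank.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$ and a prime $\ell$ invertible in it. If $\sY$ is an
algebraic stack over $k$, then $\HH^*(\sY)$ stands for the cohomology of
$\sY\otimes_k\bar k$ with coefficients in $\Lambda=\Q_\ell$. For $k=\C$
we use singular cohomology with coefficients in $\Lambda=\Q$ instead.
The proofs are the same in both cases. They take place over $\bar k$,
and Tate twists are written only where weights are discussed.

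Throughout, $X$ is a geometrically connected smooth projective curve
over $k$ of genus $g\ge2$, with canonical bundle $K$. The stack of
vector bundles of rank $r\ge1$ and degree $d$ on $X$ is
$\bun=\bun_{r,d}$. Its stable locus is $\bun^s$, and $\mo$ is the coarse
moduli space of $\bun^s$. The integer $d$ is arbitrary. Put
$N=(r-1)(g-1)$ and
\[
 F_r(u,v)=\frac{(1+u)^g(1+v)^g}{1-uv}\prod_{n=2}^r
 \frac{(1+u^nv^{n-1})^g(1+u^{n-1}v^n)^g}
      {(1-u^{n-1}v^{n-1})(1-u^nv^n)}.
\]

Our aim is to reprove the main result of \cite{dhillon}. It says that
\emph{for $i<2N$ the dimension of $\HH^i(\mo)$ is the coefficient of
$t^i$ in $(1-t^2)F_r(t,t)$, that this group is pure of weight $i$ if $k$
is finite or $\C$, and that over $\C$ its Hodge numbers are the
coefficients of $(1-uv)F_r(u,v)$ in total degree $i$}. This is Corollary
\ref{C:main} below. We also recover the companion result that $\bun$ has
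Poincar\'e series $F_r(t,t)$ over every field.

The main work lies in computing $\HH^*(\bun)$, and several ways of doing
this are known. Over $\C$, Atiyah and Bott \cite{ab} used the homotopy
theory of the gauge group. For the Hodge types of their generators see
\cite{teleman}, \cite{ek} and the recent \cite{ls}. The proof in
\cite{dhillon} follows Bifet, Ghione and Letizia \cite{bgl}. It compares
$\bun$ with an ind-scheme of Quot schemes, whose cohomology is found
from Bia{\l}ynicki-Birula decompositions. Hoskins and Pepin Lehalleur
\cite{hpl} replace these decompositions by small maps from flag Quot
schemes. Other algebraic proofs are in \cite{lectures} and, for general
groups, in \cite{hs} and \cite{gaitsgory}.

We proceed as follows. When $d$ is large, adding a nonzero section $s$
to a bundle $E$ does not change the cohomology of the moduli problem in
low degrees. If $D$ is the divisor of zeros of $s$, then $E$ is an
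extension of a bundle of rank $r-1$ by $\cO(D)$. The Gysin sequences for
the stratification by $\deg D$ therefore bound the Betti numbers in rank
$r$ by those in rank $r-1$. This is done in \S3. We do not have to show
that these sequences split, because Chern classes give the matching
lower bound (\S4). In \S5 we pass to $\mo$. The proof needs no
ind-scheme, Bia{\l}ynicki-Birula decomposition, small map,
Harder--Narasimhan stratification or theory of weights for stacks.

The ingredients have the following origins. The induction is a
cohomological form of Siegel's mean value argument, which Weil
\cite{weil} used for the Tamagawa number of ${\rm SL}_r$. Serre duality
plays the part of Poisson summation. Approximating $\bun$ by bundles
with sections is the idea of \cite{bgl}, where in effect $r$ sections
are taken at once. In rank two our strata occur in the work of Thaddeus
\cite{thaddeus}. In any rank they are the preimages, under
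$(E,s)\mapsto{\rm coker}\,s$, of the torsion strata that Heinloth
\cite{coh} used to deduce the cohomology of the stack of coherent
sheaves from that of $\bun$. The lower bound by restriction to sums of
line bundles is taken from \cite{lectures,hs}. What we contribute is the
upper bound of \S3 and the argument for the degree $2N-1$.

That degree needs a comment. The non-stable locus has codimension at
least $N$. From this the Gysin sequence, as invoked in
\cite[\S3]{dhillon}, shows that restriction to the stable locus is
bijective for $i<2N-1$, but only that it is injective for $i=2N-1$. To
reach the full range when $r$ divides $d$, we use a relation of
Mumford's type \cite[\S9]{ab} and its dual in the sense of Earl
\cite{earl}. We also note that the exponents in the numerator of $F_r$
correct a misprint in \cite[\S3]{dhillon}, and agree with \cite{ls}.

\section{Preliminaries on Stacks and Curves}

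Here we list the standard facts to be used. All stacks are locally of
finite type. The first statement is cohomological purity
\cite[VI.5, VI.9]{milne}. It comes from an assertion about local
cohomology sheaves that is local in the smooth topology, so it holds for
stacks; see \cite{behrend} for the formalism.

\begin{proposition}\label{P:gysin}
Let $\sY$ be a smooth stack of pure dimension and $Z$ a closed substack
of codimension at least $c$.

\noindent{\rm(i)} We have $\HH^i_Z(\sY)=0$ for $i<2c$. Hence
$\HH^i(\sY)\to\HH^i(\sY\setminus Z)$ is bijective for $i<2c-1$.

\noindent{\rm(ii)} If $Z$ has finitely many irreducible components of
codimension $c$, their number is $\dim\HH^{2c}_Z(\sY)$.

\noindent{\rm(iii)} If $Z$ is smooth of pure codimension $c$, then
$\HH^i_Z(\sY)\cong\HH^{i-2c}(Z)$. Hence
\[
 \dim\HH^i(\sY)\le\dim\HH^i(\sY\setminus Z)+\dim\HH^{i-2c}(Z).
\]
\end{proposition}

The stack $\bun$ is smooth of pure dimension $r^2(g-1)$. Its open
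substack defined by $\HH^1(X,E)=0$ is quasi-compact, by
Castelnuovo--Mumford regularity. The stable locus is open, and it is a
$\gm$-gerbe over the smooth quasi-projective variety $\mo$. See
\cite{lectures,hoffmann}. We write $\cE$ for the universal bundle and
$p$ for any projection along $X$.

\begin{lemma}\label{L:ext}
Let $E'$ and $E''$ be families of bundles on $X$ over a stack $S$, of
ranks $r',r''$ and degrees $d',d''$. The stack of extensions
$0\to E'\to E\to E''\to0$ is smooth over $S$ of relative dimension
\[
 r'r''(g-1)+r'd''-r''d',
\]
and its projection to $S$ induces an isomorphism on cohomology.
\end{lemma}

\begin{proof}
Locally on $S$, represent $Rp_*{\mathcal Hom}(E'',E')$ by a complex of
vector bundles $V^0\to V^1$. The stack of extensions is then $[V^1/V^0]$
(see \cite[\S3]{ghs}), and Riemann--Roch gives its relative dimension.
Both $V^1\to[V^1/V^0]$ and $V^1\to S$ are bundles of affine spaces, so
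the derived direct image of $\Lambda$ on $S$ is $\Lambda$.
\end{proof}

We need three classical facts about the curve. Fix a basis
$1,\gamma_1,\dots,\gamma_{2g},\omega$ of $\HH^*(X)$, with $\gamma_m$ of
degree one and $\omega$ the class of a point.

First, the symmetric power $X^{(j)}$ has cohomology $\HH^*(X^j)^{S_j}$.
Writing $P$ for the Poincar\'e series, this gives Macdonald's formula
\cite{macdonald}
\begin{equation}\label{E:mac}
 \sum_{j\ge0}P(X^{(j)};t)\,z^j=\frac{(1+tz)^{2g}}{(1-z)(1-t^2z)}.
\end{equation}

Second, $\bun_{1,e}\cong\pic^e(X)\times B\gm$. Its cohomology is the free
graded-commutative algebra on the classes $x$, of degree two, and
$\xi_1,\dots,\xi_{2g}$, of degree one, defined by
\begin{equation}\label{E:rankone}
 c_1(\cE)=x+\sum_m\xi_m\gamma_m+e\omega .
\end{equation}

Third, let $J=\pic^0(X)$, and let $\cL$ be a Poincar\'e bundle on
$J\times X$ that is trivial over some point of $X$. For a line bundle $M$
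on $X$, the virtual bundle $-Rp_*(M\otimes\cL)$ on $J$ has rank
$g-1-\deg M$, and
\begin{equation}\label{E:picard}
 c\bigl(-Rp_*(M\otimes\cL)\bigr)=e^\theta,\qquad\int_J\theta^g=g!,
\end{equation}
where $\theta$ is the class of the theta divisor. See \cite{mattuck} or
\cite[VIII.2]{acgh}.

\section{The Stack of Bundles with a Section}

Assume $r\ge2$, and put
\[
 \delta=\dim\bun=r^2(g-1),\qquad \chi=d-r(g-1).
\]
Let $\cP=\cP_{r,d}$ be the stack of pairs $(E,s)$ with $E$ in $\bun$ and
$s$ a nonzero section of $E$. For $j\ge0$, let $\cS_j$ be the stack of
extensions
\[
 0\to\cO(D)\to E\to F\to0,\qquad (D,F)\in X^{(j)}\times\bun_{r-1,d-j}.
\]
Taking for $s$ the image of the section $1$ of $\cO(D)$ defines a map
$\cS_j\to\cP$.

\begin{proposition}\label{P:strata}
{\rm(i)} The locus $\cP_{\le j}$ where $s$ has at most $j$ zeros, counted
with multiplicity, is open. The map $\cS_j\to\cP_{\le j}$ is a closed
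immersion with complement $\cP_{\le j-1}$.

\noindent{\rm(ii)} The stack $\cS_j$ is smooth of pure dimension
$\delta+\chi-(r-1)j$ and has the same cohomology as
$X^{(j)}\times\bun_{r-1,d-j}$.

\noindent In particular $\dim\cP\le\delta+\chi$, whatever the sign of
$\chi$.
\end{proposition}

\begin{proof}
(i) The equation $s|_D=0$ defines a closed substack
$I_j\subseteq\cP\times X^{(j)}$. It is proper over $\cP$, so the locus
where $s$ has at least $j$ zeros is closed. Thus every $\cP_{\le j}$ is
open. A family in $I_j$ lies over $\cP_{\le j}$ exactly when $s$ vanishes
nowhere as a section of $E(-D)$, that is, when it is a family in
$\cS_j$. In such a family $D$ is the zero scheme of $s$. So
$\cS_j\to\cP_{\le j}$ is a proper monomorphism, hence a closed immersion.
Its image consists of the pairs with exactly $j$ zeros.

(ii) Apply Lemma \ref{L:ext}. The dimension is
\[
 j+(r-1)^2(g-1)+\bigl((r-1)(g-1)+d-rj\bigr)=\delta+\chi-(r-1)j.\qedhere
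\]
\end{proof}

Let $U\subseteq\bun$ be the open substack where $\HH^1(X,E)=0$, and let
$V$ be its preimage in $\cP$. Applied to Serre duals, the bound just
proved controls the complements of both.

\begin{proposition}\label{P:dual}
If $\chi>0$, then $\dim(\bun\setminus U)<\delta-\chi$ and
$\dim(\cP\setminus V)\le\delta$.
\end{proposition}

\begin{proof}
For $h\ge1$ let $B_h\subseteq\bun$ be the locally closed locus where
$\dim\HH^1(X,E)=h$. The functor $E\mapsto E^\vee\otimes K$ identifies
$\bun$ with the stack of rank $r$ bundles of Euler characteristic
$-\chi$. The stack of pairs over the latter has dimension at most
$\delta-\chi$, by Proposition \ref{P:strata}. By Serre duality its fibres
over $B_h$ have dimension $h$. Therefore
\[
 \dim B_h\le\delta-\chi-h .
\]
This gives the first claim. It gives the second as well, because the
fibres of $\cP$ over $B_h$ have dimension $\chi+h$.
\end{proof}

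\begin{corollary}\label{C:upper}
For all $r\ge1$ and all $d$ we have $P(\bun_{r,d};t)\le F_r(t,t)$,
coefficient by coefficient.
\end{corollary}

\begin{proof}
The case $r=1$ was recalled in \S2. Let $r\ge2$ and fix $i$. Tensoring
with a line bundle does not change $\bun$, so we may assume $i<2\chi-1$.

The stack $V$ is the complement of the zero section in the rank $\chi$
vector bundle $p_*\cE$ over $U$. So it is smooth and quasi-compact of
pure dimension $\delta+\chi$. Propositions \ref{P:dual} and
\ref{P:gysin}(i) give
\[
 \HH^i(\bun)\cong\HH^i(U)\cong\HH^i(V).
\]
By Proposition \ref{P:strata}, $V$ is stratified by finitely many smooth
substacks $V\cap\cS_j$, of codimension $e_j=(r-1)j$. Repeated use of
Proposition \ref{P:gysin}(iii) yields
\[
 \dim\HH^i(V)\le\sum_j\dim\HH^{i-2e_j}(V\cap\cS_j).
\]
By Proposition \ref{P:dual}, the complement of $V\cap\cS_j$ in $\cS_j$
has codimension at least $\chi-e_j$. Since $i-2e_j<2(\chi-e_j)-1$, we may
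replace $V\cap\cS_j$ in the sum by $\cS_j$, and then by
$X^{(j)}\times\bun_{r-1,d-j}$. By the K\"unneth formula and induction,
$\dim\HH^i(\bun)$ is at most the coefficient of $t^i$ in
\[
 F_{r-1}(t,t)\sum_jP(X^{(j)};t)\,t^{2(r-1)j}
 =F_{r-1}(t,t)\,\frac{(1+t^{2r-1})^{2g}}{(1-t^{2r-2})(1-t^{2r})}
 =F_r(t,t),
\]
where the first equality is \eqref{E:mac}.
\end{proof}

\section{The Cohomology Ring of the Stack of Bundles}

Let $A$ be the free graded-commutative $\Lambda$-algebra on generators
\[
 a_n\ (1\le n\le r),\qquad b_{n,m}\ (1\le n\le r,\ 1\le m\le 2g),\qquad
 f_n\ (2\le n\le r)
\]
of degrees $2n$, $2n-1$ and $2n-2$. Its Poincar\'e series is $F_r(t,t)$.
Set $f_1=d$ and
\[
 C_n=a_n+\sum_m b_{n,m}\gamma_m+f_n\omega\ \in A\otimes\HH^*(X).
\]
Following \cite{ab}, define $\phi:A\to\HH^*(\bun)$ by requiring that
$\phi\otimes1$ send $C_n$ to $c_n(\cE)$.

\begin{theorem}\label{T:stack}
The homomorphism $\phi$ is an isomorphism. In particular
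$P(\bun;t)=F_r(t,t)$.
\end{theorem}

\begin{proof}
By Corollary \ref{C:upper} it is enough to prove that $\phi$ is
injective. In this proof algebras are graded by parity only. Let $R$ be
the free supercommutative algebra on even variables $x_1,\dots,x_r$,
$y_1,\dots,y_{r-1}$ and odd variables $\xi_{l,m}$, where $1\le l\le r$
and $1\le m\le 2g$. Put $y_r=d-y_1-\dots-y_{r-1}$ and
\[
 z_l=x_l+\sum_m\xi_{l,m}\gamma_m+y_l\omega\ \in R\otimes\HH^*(X).
\]
Define $\psi:A\to R$ by sending $C_n$ to the $n$th elementary symmetric
function of $z_1,\dots,z_r$.

For integers $d_1,\dots,d_r$ with sum $d$, consider the direct sum map
$\prod_l\bun_{1,d_l}\to\bun$. By \eqref{E:rankone} and the Whitney
formula, $\phi$ followed by pullback along this map is $\psi$ followed by
the substitution $y_l=d_l$. A polynomial in $y_1,\dots,y_{r-1}$ that
vanishes at all integer points is zero. Hence
$\ker\phi\subseteq\ker\psi$.

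It remains to see that $\psi$ is injective. Let $L$ be an algebraic
closure of the field $\Lambda(a_1,\dots,a_r,f_2,\dots,f_r)$ and let $B$
be the exterior algebra over $L$ on the $b_{n,m}$, so that $A\subseteq B$.
The even part of $B\otimes_\Lambda\HH^*(X)$ is a commutative Artin local
ring with residue field $L$. The polynomial $T^r+C_1T^{r-1}+\dots+C_r$
over this ring reduces to the generic polynomial
$T^r+a_1T^{r-1}+\dots+a_r$, which has distinct roots in $L$. By Hensel's
lemma it factors as $\prod_l(T+z_l')$. The coefficients of $\omega$ in
the $z_l'$ add up to $f_1=d$, so there is a homomorphism $R\to B$
carrying $z_l$ to $z_l'$. Its composite with $\psi$ is the inclusion
$A\subseteq B$.
\end{proof}

Now restore the Tate twists. The class $c_n(\cE)$ lies in
$\HH^{2n}(\bun\times X)(n)$. Accordingly we identify the spans of $a_n$,
of the $b_{n,m}$, and of $f_n$ with
\[
 \Lambda(-n),\qquad \HH^1(X)^\vee(-n)\cong\HH^1(X)(1-n),\qquad
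 \Lambda(1-n).
\]
This makes the degree $i$ part $A^i$ a Galois module, or a Hodge
structure if $k=\C$. Over $\C$, and over a finite field by Weil's theorem
for $X$, it is pure of weight $i$. Over $\C$ the Hodge series of $A$ is
$F_r(u,v)$.

The map $\phi$ is Galois equivariant, as is the map $A\to\HH^*(Y)$ given
by a family of bundles over any smooth $k$-variety $Y$. For $k=\C$ the
latter is a morphism of mixed Hodge structures. Indeed, $c_n$ is Galois
invariant and of Hodge type $(n,n)$, and the K\"unneth isomorphism and
cup product respect both structures; see \cite[8.2, 9.1]{deligne}.

\begin{remark}
Although we shall not need them, the results of \cite[\S4]{dhillon} on
matrix divisors and on the Hodge structure of the stack can be added in a
few lines, essentially by the argument given there. For an effective
divisor $D$, let $\Div(D)$ be the Quot scheme of subsheaves
$E\subseteq\cO(D)^r$ of rank $r$ and degree $d$. Fix a quasi-compact open
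substack $\sY\subseteq\bun$ and $c$ distinct points of $X$. For
$\deg D\gg0$ the spaces ${\rm Hom}(E,\cO(D)^r)$ form a vector bundle over
$\sY$, and evaluation at the $c$ points is surjective. A non-injective
map has determinant zero at each of the points, so such maps have
codimension at least $c$. Their complement is the preimage $\Div(D)_\sY$
of $\sY$. Thus $\HH^i(\sY)\cong\HH^i(\Div(D)_\sY)$ for $i<2c-1$.

This applies to $\sY=\bun^s$. (In the last corollary of \cite{dhillon},
the target of the quasi-isomorphism should be $\bun^s$ rather than
$\mo$.) It also applies to the loci $U_m$ where
$\HH^1(X,E\otimes K^m)=0$. These exhaust $\bun$, and
$\HH^i(\bun)\cong\HH^i(U_m)$ for $m\gg0$ by Proposition \ref{P:dual}.
Exchanging the limits over $m$ and $D$ gives
$\HH^i(\bun)\cong\varprojlim_D\HH^i(\Div(D))$. Finally, pulling back to
the smooth varieties $\Div(D)_{U_m}$ shows that $\phi$ is an isomorphism
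of mixed Hodge structures for any functorial extension of Deligne's
theory to stacks, such as that of \cite[\S2]{dhillon}.
\end{remark}

\section{From the Stack to the Moduli Space}

The range $0\le i<2N$ is empty for $r=1$, so assume $r\ge2$. Let
$Z=\bun\setminus\bun^s$. Put $\nu=0$ if $r$ does not divide $d$, and
$\nu=\min(2,r-1)$ if it does.

\begin{lemma}\label{L:codim}
The codimension of $Z$ is at least $N$, and at most $\nu$ of its
irreducible components have codimension $N$.
\end{lemma}

\begin{proof}
For $0<r'<r$ and $rd'\ge r'd$, let $\sX_{r',d'}$ be the stack of bundles
in $\bun$ together with a subbundle of rank $r'$ and degree $d'$. It is
representable over $\bun$, and $Z$ is the union of the images of these
stacks. By Lemma \ref{L:ext} and Theorem \ref{T:stack}, $\sX_{r',d'}$ is
smooth and connected, hence irreducible, of dimension
\[
 \delta-r'(r-r')(g-1)-(rd'-r'd)\ \le\ \delta-N .
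\]
Equality requires $r'\in\{1,r-1\}$ and $rd'=r'd$, and there are exactly
$\nu$ such pairs $(r',d')$. The generic point of a component of $Z$ lies
in the image of some $\sX_{r',d'}$, and the component is then the closure
of that image. Both claims follow.
\end{proof}

The next lemma is needed only in degree $2N-1$.

\begin{lemma}\label{L:mumford}
The kernel of $\HH^{2N}(\bun)\to\HH^{2N}(\bun^s)$ has dimension at least
$\nu$.
\end{lemma}

\begin{proof}
We may assume that $r$ divides $d$ and, after a twist, that $d=0$.
Consider $W=-Rp_*(\cE\otimes\cL)$ on $\bun\times J$. Over a quasi-compact
open substack of $\bun$ it is a difference of vector bundles. By
Proposition \ref{P:dual} such substacks compute the cohomology in any
given degree, so $W$ has Chern classes. Put
\[
 \zeta=\int_Jc_{N+g}(W)\ \in\HH^{2N}(\bun),
\]
and let $\zeta'$ be the pullback of $\zeta$ under $E\mapsto E^\vee$. A
stable bundle of degree zero and rank at least two receives no nonzero
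map from a line bundle of degree zero. So on $\bun^s\times J$ the class
$W$ is that of a vector bundle of rank $r(g-1)=N+g-1$. Hence $\zeta$
vanishes on $\bun^s$, and so does $\zeta'$.

For an integer $n$, choose line bundles $M_1,\dots,M_r$ of total degree
zero with $\deg M_1=n$. Let $\gm$ act on $\bigoplus M_l$ by scaling
$M_1$. This defines a map $\sigma_n:B\gm\to\bun$. Write
$\HH^*(B\gm)=\Lambda[x]$, where $x$ is the first Chern class of the
weight one character. Tensoring a virtual bundle of rank $\rho$ with this
character changes its total Chern class from $\sum c_i$ to
$\sum c_i(1+x)^{\rho-i}$. Therefore \eqref{E:picard} gives
\[
 \sigma_n^*\int_Jc(W)
 =(1+x)^{g-1-n}\int_Je^{\theta/(1+x)+(r-1)\theta}
 =\frac{(r+(r-1)x)^g}{(1+x)^{n+1}}.
\]
Let $q(n)$ be the coefficient of $x^N$ in this series. Dualizing changes
the signs of $n$ and $x$, so
\[
 \sigma_n^*\zeta=q(n)\,x^N,\qquad\sigma_n^*\zeta'=(-1)^Nq(-n)\,x^N.
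\]
By the binomial theorem $q$ is a polynomial in $n$:
\begin{align*}
 (-1)^Nq(n)&=r^g\binom{n+N}{N}-g(r-1)r^{g-1}\binom{n+N-1}{N-1}+\cdots\\
 &=\frac{r^g}{N!}\Bigl(n^N+\frac{(r-2)N(N-1)}{2r}\,n^{N-1}+\cdots\Bigr).
\end{align*}
The omitted terms have degree at most $N-2$, and we have used
$g(r-1)=N+r-1$. Thus $\zeta\ne0$. If $r\ge3$, then $N\ge2$ and the
coefficients of $n^N$ and $n^{N-1}$ are both nonzero. In that case $q(n)$
and $q(-n)$ are linearly independent, and hence so are $\zeta$ and
$\zeta'$.
\end{proof}

\begin{proposition}\label{P:stable}
Restriction $\HH^i(\bun)\to\HH^i(\bun^s)$ is bijective for $i<2N$.
\end{proposition}

\begin{proof}
Lemma \ref{L:codim} and Proposition \ref{P:gysin} settle the degrees
$i<2N-1$. They also give an exact sequence
\begin{multline*}
 0\to\HH^{2N-1}(\bun)\to\HH^{2N-1}(\bun^s)\to\HH^{2N}_Z(\bun)\\
 \xrightarrow{\ \alpha\ }\HH^{2N}(\bun)\to\HH^{2N}(\bun^s)
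\end{multline*}
in which the source of $\alpha$ has dimension at most $\nu$. By Lemma
\ref{L:mumford} its image has dimension at least $\nu$. So $\alpha$ is
injective, which settles the degree $2N-1$.
\end{proof}

\begin{theorem}\label{T:main}
For $i<2N$ there is an isomorphism
\[
 \HH^i(\mo)\cong(A/a_1A)^i
\]
of Galois modules, or of mixed Hodge structures if $k=\C$.
\end{theorem}

\begin{proof}
Tensoring with a power of $K$ is defined over $k$, so we may assume
$d>r(2g-2)$. Then $\chi>N$, and $\HH^1(X,E)=0$ for every stable $E$. Let
$Y\subseteq\cP$ be the locus of pairs with $E$ stable. It is the
complement of the zero section in a vector bundle of rank $\chi$ over
$\bun^s$. By Theorem \ref{T:stack} and Propositions \ref{P:stable} and
\ref{P:gysin}(i), the map $A^i\to\HH^i(Y)$ is bijective for $i<2N$.

\'Etale locally on $\mo$ there is a Poincar\'e bundle, and $Y$ is the
bundle of lines in its direct image. So $Y\to\mo$ is a Brauer--Severi
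scheme with fibre ${\mathbb P}^{\chi-1}$. In particular $Y$ is a smooth
variety. On the fibre over $E$ the universal bundle is
$\cO(1)\boxtimes E$, so $a_1$ restricts to $r$ times the hyperplane class.
By the Leray--Hirsch theorem, $1,a_1,\dots,a_1^{\chi-1}$ is a basis of
$\HH^*(Y)$ over $\HH^*(\mo)$. For $i<2N$ we obtain bijections
\[
 \HH^i(\mo)\longrightarrow\HH^i(Y)/a_1\HH^{i-2}(Y)
 \longleftarrow(A/a_1A)^i .
\]
The first is induced by a morphism of $k$-varieties and the second by a
family of bundles over $Y$. As noted in \S4, they therefore respect the
Galois action and, over $\C$, the mixed Hodge structures.
\end{proof}

\begin{corollary}\label{C:main}
Let $i<2(r-1)(g-1)$. Over any field, $\dim\HH^i(\mo)$ is the coefficient
of $t^i$ in
\[
 (1-t^2)F_r(t,t)=(1+t)^{2g}\prod_{n=2}^r
 \frac{(1+t^{2n-1})^{2g}}{(1-t^{2n-2})(1-t^{2n})}.
\]
If $k$ is finite or $k=\C$, then $\HH^i(\mo)$ is pure of weight $i$. If
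$k=\C$ and $a+b=i$, its Hodge number $h^{a,b}$ is the coefficient of
$u^av^b$ in $(1-uv)F_r(u,v)$.
\end{corollary}

\begin{proof}
The algebra $A/a_1A$ is free on the generators of $A$ other than $a_1$,
and $a_1$ spans $\Lambda(-1)$ in degree two. Combine Theorem
\ref{T:main} with the description of the generators in \S4.
\end{proof}

\end{document}
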